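\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title{\bfseries On the existence of convolution-like operators for reversible diffusions on arbitrary compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How far is a general multidimensional diffusion from being a L\'evy process? In dimension $d\geq2$, convolution-like operators which make a diffusion into a L\'evy process have only been found in the presence of symmetry, separation of variables or explicit eigenfunctions. They are known not to exist for Brownian motion on a closed manifold with simple spectrum.

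We prove that every reversible elliptic diffusion on a compact connected manifold of dimension $d\geq 2$, with or without boundary, is a time change of a L\'evy process for such a convolution. The identity element can be any interior point, and the clock is altered only in an arbitrarily small neighbourhood of it. Similarly, every Riemannian metric can be altered near one point, where it acquires a cusp, so that Brownian motion itself becomes a L\'evy process.

In both cases the spectrum is simple, the eigenfunctions satisfy a product formula with a strictly positive kernel, and they all attain their maximum at the same point. The associated ultrahyperbolic equation is well posed and obeys a maximum principle.

\smallskip\noindent\textbf{Keywords:} convolution-like operator, product formula, hypergroup property, time change, entrance boundary, ultrahyperbolic equation.
\end{abstract}

\section{Introduction}

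The eigenfunctions $\varphi_j(x)=e^{ij\cdot x}$ of the Laplacian on a torus have a familiar property: \emph{there are probability measures $\nu_{x,y}$, independent of $j$, such that}
\begin{equation}\label{eq:prod}
\varphi_j(x)\,\varphi_j(y)=\int\varphi_j\,d\nu_{x,y}.
\end{equation}
On the torus $\nu_{x,y}=\delta_{x+y}$, but the group law is not essential. Whenever the eigenfunctions of a diffusion satisfy \eqref{eq:prod}, the rule $\delta_x\diamond\delta_y=\nu_{x,y}$ defines a convolution for which the diffusion is a L\'evy process. This leads to the question: \emph{can a product formula with positive measures hold for a multidimensional operator with general coefficients, on a space with no symmetry?}

In dimension one, the hyperbolic maximum principle yields \eqref{eq:prod} for large classes of Sturm--Liouville operators \cite{AT,Ch,SGY2,Z}. Formula \eqref{eq:prod} is also known as the hypergroup property, and it describes all Markov operators with the given eigenfunctions \cite{BH}. In higher dimension the examples known to us come from groups, from products, or from particular families of special functions \cite{BlH,KS,RV}. For surfaces with cone-like metrics, Sousa, Guerra and Yakubovich \cite{SGY3} obtained product formulas whose measures depend on the separation parameter. They also pointed out the problem of treating operators whose eigenfunctions are not explicit.

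The general question was formulated by the same authors in \cite{SGY1}. They showed that a convolution forces all the eigenfunctions to have a common maximizer. They deduced that no convolution exists for Brownian motion on a closed Riemannian manifold, or in a smooth convex domain, when the spectrum is simple. This suggested that positive answers are confined to special geometries.

We show that the obstruction disappears as soon as the coefficients may degenerate at a single point. Let $E$ be any compact connected manifold of dimension $d\geq2$, let $a$ be an interior point and let $U$ be a neighbourhood of $a$. Our main result, Theorem \ref{thm:main}, has two parts.
\begin{itemize}
\item \emph{Every reversible elliptic diffusion on $E$ becomes a L\'evy process, for a convolution with identity $\delta_a$, after a time change which acts only in $U$.}
\item \emph{Every Riemannian metric on $E$ agrees outside $U$ with a complete metric of finite volume on $E\setminus\{a\}$ whose Brownian motion, extended to $E$, is such a L\'evy process.}
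\end{itemize}
Thus the existence of a convolution places no restriction on the topology of $E$ or on the geometry outside a small ball. It places none on the unparametrized trajectories of the process either.

The construction turns $a$ into an entrance point at infinite distance, as in the one-dimensional Whittaker convolution (see \cite{SGY2}). The process comes down from $a$ almost deterministically, reaching the level of a point $x$ at about time $\tau(x)$. For all but very high frequencies $\varphi_j(x)$ is then close to $e^{-\lambda_j\tau(x)}$, so that the density of $\nu_{x,y}$ is close to a heat kernel, which is positive. Two things are needed to make this work. First, $\tau$ must tend to zero so slowly that the heat kernel dominates the errors. This places the semigroup at the very edge of ultracontractivity (cf.\ \cite{DS}). Second, no eigenfunction may be too small at $a$. We obtain this from a quantitative and localized form of generic simplicity of the spectrum (cf.\ \cite{U}).

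Section \ref{sec:back} recalls the relevant notion of convolution and the analytic tools. Section \ref{sec:cusp} constructs the cusp and estimates the eigenfunctions in it. Section \ref{sec:couple} shows that a small perturbation couples every eigenfunction to the cusp. Section \ref{sec:exist} proves the positivity of the product formula and the existence theorem, and derives some consequences.

\section{Background}\label{sec:back}

We write $\mathcal M_{\mathbb C}(E)$ and $\mathcal P(E)$ for the finite complex measures and the probability measures on $E$, and $\mu(f)=\int f\,d\mu$. From now on eigenfunctions are real-valued.

\subsection{Feller--L\'evy trivializable convolutions}

\begin{definition}[{\cite[Definition 2.1]{SGY1}}]
Let $\{T_t\}$ be a strong Feller semigroup on $E$ with transition probabilities $p_{t,x}$. A \emph{Feller--L\'evy trivializable convolution} (FLTC) for $\{T_t\}$ is a bilinear operation $\diamond$ on $\mathcal M_{\mathbb C}(E)$ such that:
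\begin{itemize}
\item[\textbf{I.}] $\diamond$ is weakly continuous and makes $\mathcal M_{\mathbb C}(E)$ a commutative Banach algebra, with identity $\delta_a$ for some $a\in E$;
\item[\textbf{II.}] $\mathcal P(E)$ is closed under $\diamond$;
\item[\textbf{III.}] for some family $\Theta$ of nonzero bounded measurable functions, $\mu=\mu_1\diamond\mu_2$ holds exactly when $\mu(\vartheta)=\mu_1(\vartheta)\mu_2(\vartheta)$ for all $\vartheta\in\Theta$;
\item[\textbf{IV.}] $p_{t,x}=\mu_t\diamond\delta_x$ for probability measures $\mu_t$ with $\mu_{t+s}=\mu_t\diamond\mu_s$.
\end{itemize}
\end{definition}

The following criterion is essentially contained in \cite[Proposition 3.3]{SGY1}.

\begin{proposition}\label{prop:crit}
Let $E$ be a compact metric space and $m$ a finite measure of full support. Let $\{\omega_j\}_{j\geq0}\subset \mathrm C(E)$ be an orthonormal basis of $L^2(m)$. Let $\{T_t\}$ be a conservative Feller semigroup with densities $p_t(x,y)=\sum_je^{-\lambda_jt}\omega_j(x)\omega_j(y)$, where $\sum_je^{-\lambda_jt}\|\omega_j\|_\infty^2<\infty$ for $t>0$. Suppose that $\omega_j(a)\neq0$ for all $j$, and that the functions $\varphi_j=\omega_j/\omega_j(a)$ satisfy \eqref{eq:prod} with $\nu_{x,y}\in\mathcal P(E)$. Then $\mu\diamond\nu=\iint\nu_{x,y}\,\mu(dx)\nu(dy)$ is an FLTC with identity $\delta_a$.
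\end{proposition}

\begin{proof}
For $f\in\mathrm C(E)$ the expansion of $T_tf$ converges uniformly, so the $\varphi_j$ span a dense subspace of $\mathrm C(E)$. Hence $\nu_{x,y}$ is weakly continuous in $(x,y)$, and a measure $\mu$ is determined by the numbers $\mu(\varphi_j)$. Conditions I--IV follow from $(\mu\diamond\nu)(\varphi_j)=\mu(\varphi_j)\nu(\varphi_j)$, with $\Theta=\{\varphi_j\}$ and $\mu_t=p_{t,a}$.
\end{proof}

\subsection{Reversible diffusions and propagation of smallness}

A \emph{weighted metric} on a manifold is a pair $(g,m)$ consisting of a smooth Riemannian metric and a measure with smooth positive density. It defines the forms
\[
\E(u,v)=\int\langle du,dv\rangle_g\,dm,\qquad \B(u,v)=\int uv\,dm
\]
and the operator $\G=\operatorname{div}_m\nabla_g$, with the Neumann condition if there is a boundary. By a \emph{reversible elliptic diffusion} we mean the process generated by such an operator. If $m$ is the Riemannian volume, this is (reflected) Brownian motion; we omit the customary factor $\frac12$. Replacing $(g,m)$ by $(\psi g,\psi m)$ replaces $\G$ by $\psi^{-1}\G$. This is the \emph{time change} by the inverse of $t\mapsto\int_0^t\psi(X_s)\,ds$.

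We use standard local elliptic estimates \cite{GT}, Moser's parabolic Harnack inequality \cite{Mo}, and the following theorem of Logunov and Malinnikova \cite[Theorem 2.1]{LM}. \emph{Let $\Omega$ be a bounded domain, $K\subset\Omega$ a compact set and $Z\subset K$ a set of positive measure. If $F$ solves $\operatorname{div}(\mathsf a\nabla F)=0$ in $\Omega$, with $\mathsf a$ symmetric, uniformly elliptic and Lipschitz, then}
\begin{equation}\label{eq:LM}
\sup_K|F|\leq C\,\bigl(\sup_Z|F|\bigr)^{\vartheta}\bigl(\sup_\Omega|F|\bigr)^{1-\vartheta}.
\end{equation}
The constants $C$ and $\vartheta\in(0,1)$ depend only on $\Omega$, $K$, the ellipticity and Lipschitz constants, and a lower bound for the measure of $Z$.

Chaining through finitely many charts extends \eqref{eq:LM} and the Harnack inequality to manifolds. Both hold up to a Neumann boundary, because even extensions solve an equation with Lipschitz coefficients on the double manifold (see \cite[Section 3]{BM}).

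\section{Diffusions with a slow entrance cusp}\label{sec:cusp}

Fix a compact connected manifold $E$ of dimension $d\geq2$, a weighted metric $(g_0,m_0)$ on $E$ with operator $\G_0$, an interior point $a$ and a neighbourhood $U$ of $a$. Put $E^*=E\setminus\{a\}$. The construction depends on an integer $N$, which will eventually be large. \emph{The letters $c$ and $C$ denote positive constants, which may change from line to line but never depend on $N$.}

\subsection{The radial profile}

Let $\ell_0=10$ and $\ell_{n+1}=e^{\ell_n}$. For $r>0$ define
\begin{equation}\label{eq:tau}
\tau(r)=\sum_{n\geq0}e^{-n/N}r^{-1/\ell_n},\qquad b=-\frac1{\tau'},\qquad A(r)=\exp\Bigl(-\int_1^rb\Bigr),\qquad q=\frac{b^2}4-\frac{b'}2 .
\end{equation}
Thus $\tau(r)$ is the time which the flow $\dot r=-b(r)$ takes to come from infinity down to $r$. As $N\to\infty$, the function $b$ converges smoothly on compact sets, whereas $\tau\to\infty$.

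\begin{proposition}\label{prop:prof}
For $r\geq1$ the following hold.
\begin{itemize}
\item[\textbf{(a)}] $9r\leq b\leq10r^{1.1}$, \ $1\leq rb'/b\leq1.1$, \ $q\geq r$ and $q'\geq1$.
\item[\textbf{(b)}] $Nr^{-1/10}\leq\tau\leq N+1$ and $r/b\leq\tau/N$. Moreover $\tau(r)\to0$ as $r\to\infty$.
\item[\textbf{(c)}] If $N$ is large, then $\tau(r)\leq1.01\,\tau(e^{e^r})$ and $\tau(1)\leq1.01\,\tau(e^{e^N})$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{(a)} The series $r/b=\sum_n\ell_n^{-1}e^{-n/N}r^{-1/\ell_n}$ lies between its first term and $\sum\ell_n^{-1}<1/9$. Its logarithm is a convex function of $\log r$ with slope in $[-\frac1{10},0]$. So $rb'/b$ is nonincreasing, with values in $[1,1.1]$. It follows that $b''\leq b'(b'/b-1/r)\leq b'/10$, which gives the bounds for $q$ and for $q'=(bb'-b'')/2$.

\textbf{(b)} Since $N\leq\sum_{i\geq0}e^{-i/N}\leq N+1$, we have $\tau\leq N+1$. Keeping only the terms of index at least $n$ gives $\tau(r)\geq Ne^{-n/N}r^{-1/\ell_n}$. The case $n=0$ is the lower bound for $\tau$. Multiplying by $\ell_n^{-1}$ and summing gives $r/b\leq\tau/N$. The limit follows by dominated convergence.

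\textbf{(c)} Let $n=n(r)$ be the least index with $\log r\leq\ell_n$, and note that $\ell_{i+1}/\ell_i>1000$. For $i\geq n+1$ we have $r^{-1/\ell_i}\geq0.999$. For $i\leq n-2$ we have $r^{-1/\ell_i}\leq\exp(-1000^{\,n-1-i})$. Therefore
\[
0.999\,Ne^{-(n+1)/N}\leq\tau(r)\leq(N+2)e^{-(n-1)/N}.
\]
It remains to observe that $n(e^{e^r})\leq n(r)+2$ and $n(e^{e^N})=o(N)$.
\end{proof}

\subsection{Cusp families: two constructions}

Let $S$ be the $(d-1)$-sphere, with a fixed smooth metric $g_S$ and a fixed smooth probability measure $d\theta$.

\begin{definition}
A \emph{cusp family} is a sequence of weighted metrics $(g,m)$ on $E^*$, indexed by $N$, with the following properties. A fixed punctured neighbourhood of $a$ carries coordinates $(r,\theta)\in[1,\infty)\times S$, with $r\to\infty$ at $a$, in which
\begin{itemize}
\item[\textbf{C1.}] $g=dr^2+g_r$ and $m=A(r)\,dr\,d\theta$, where the $g_r$ are metrics on $S$ with $\partial_rg_r\leq0$;
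\item[\textbf{C2.}] $cf^2g_S\leq g_r\leq Cf^2g_S$ for a function $f(r)$ with $0<f\leq C/b$ and $|f'|\leq Cbf$.
\end{itemize}
Moreover, as $N\to\infty$, the pair $(g,m)$ and the coordinates converge smoothly on compact sets to a weighted metric and a coordinate system.
\end{definition}

A constant factor in $m$ does not affect $\G$ and will be ignored.

\begin{example}[Brownian motion]\label{ex:bm}
Identify a small punctured ball around $a$, contained in $U$, with $(0,\infty)\times S$. Let $g_S$ be round of volume one. Put $f=A^{1/(d-1)}$ and $g=dr^2+f^2g_S$ for $r\geq1$, and join $g$ to $g_0$ by a fixed cutoff on $\frac12\leq r\leq1$. Together with the Riemannian volumes, these metrics form a cusp family.
\end{example}

\begin{example}[Time change]\label{ex:tc}
Let $\Gamma$ solve $\G_0\Gamma=-\delta_a$ near $a$. In normal coordinates $\Gamma$ is a positive multiple of $|x|^{2-d}$, or of $-\log|x|$ if $d=2$, plus a constant and a remainder. The derivatives of order $i\leq 2$ of the remainder are $O(|x|^{5/2-d-i})$, by Hadamard's parametrix \cite[\S17.4]{Ho}. Hence the level sets $\{\Gamma=s\}$ are spheres for large $s$.

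The flow of $\nabla\Gamma/|\nabla\Gamma|^2$ preserves the measure $|\nabla\Gamma|^2m_0$. It therefore provides coordinates $(s,\theta)$ in which
\[
|\nabla\Gamma|^2m_0=ds\,d\theta,\qquad |\nabla\Gamma|^2g_0=ds^2+\hat g_s .
\]
Put $\iota=1$ if $d\geq3$ and $\iota=0$ if $d=2$. For the Euclidean Laplacian, $\hat g_s$ is $s^{2\iota}$ times a fixed metric. In general $\partial_s\hat g_s$ is a Lie derivative which involves only two derivatives of $\Gamma$. So the asymptotics of $\Gamma$ give, in the sense of quadratic forms,
\begin{equation}\label{eq:ghat}
s\,\partial_s\hat g_s=\bigl(2\iota+O(s^{-1/(2d)})\bigr)\hat g_s .
\end{equation}

Let $G(r)=1+\int_1^rA^{-1}$, and define $r$ by $s=s_0G(r)$, where $s_0$ is a large constant. Put $\psi=|\nabla r|^2=(A/s_0)^2|\nabla\Gamma|^2$. Then
\[
\psi g_0=dr^2+g_r,\qquad g_r=(A/s_0)^2\hat g_s,\qquad \psi m_0=s_0^{-1}A\,dr\,d\theta .
\]
Integration by parts gives $G-\frac1{Ab}=1-\frac1{b(1)}+\int_1^r\frac{b'}{Ab^2}$. By Proposition \ref{prop:prof}(a), the right-hand side lies between $G/(rb)$ and $1+G/2$. Therefore
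\[
1+\frac1{rb}\leq bAG\leq C .
\]
In view of \eqref{eq:ghat}, condition C2 holds with $f=AG^\iota$, and
\[
\partial_rg_r\leq\frac1{AG}\Bigl(-\frac2{rb}+C(s_0G)^{-1/(2d)}\Bigr)g_r .
\]
Here $C$ does not depend on $s_0$, and $G\geq1/(Ab)$ grows faster than any power of $r$, uniformly in $N$. So C1 holds for a large $s_0$ independent of $N$. Join $\psi$ to the constant $1$ by a cutoff on $\frac12\leq r\leq1$. Then $(\psi g_0,\psi m_0)$ is a cusp family, and $\psi=1$ outside $U$ if $s_0$ is large.
\end{example}

We shall also perturb these two families away from the cusp. Fix an interior coordinate ball in $U\setminus\{a\}$ whose closure is disjoint from $\{r\geq1\}$. Fix a smaller ball $D$ inside it, and a smooth cutoff $\chi$ supported in the larger ball with $\chi=1$ on $D$.
\begin{itemize}
\item In Example \ref{ex:bm}, replace $g$ by $g+\chi\xi$, where $\xi$ is a symmetric matrix field, and replace $m$ by the new volume.
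\item In Example \ref{ex:tc}, replace $\psi$ by $(1+\chi\xi)\psi$, where $\xi$ is a scalar function.
\end{itemize}
Write $\|\xi\|_k=\|(1-\Delta)^{k/2}\xi\|_{L^2(\mathbb R^d)}$ and $k_0=d+3$. We call a smooth $\xi$, or any $\xi\in H^{k_0}$, \emph{admissible} if $\|\xi\|_{k_0}\leq4\eps_0$. The number $\eps_0\in(0,1)$ is chosen so small that $\E(u,u)$ and $\B(u,u)$ change by at most one per cent. Admissible coefficients are bounded in $\mathrm C^3$, which is enough for all the estimates below, and the perturbation finally chosen will be smooth. \emph{All constants are uniform over admissible $\xi$.}

The form $\E$ is closed starting from smooth functions with compact support in $E^*$. Since $g$ is complete and $m(E^*)\leq C$, its domain contains the constants and the diffusion is conservative. For $R\geq1$ let $K_R$ be the compact set $E^*\setminus\{r>R\}$.

In the cusp, $\|\cdot\|_S$ denotes the norm of $L^2(d\theta)$, and $\bar u(r)=\int_Su\,d\theta$. Let $-L_r$ be the operator of the form $Q_r(y)=\int_S|d_\theta y|^2_{g_r}\,d\theta$. Then
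\[
\G=\partial_r^2-b\,\partial_r+L_r .
\]
By C1 the forms $Q_r$ increase with $r$. By C2 and the Poincar\'e inequality on $S$, there is $c_0\in(0,1]$ such that
\begin{equation}\label{eq:poinc}
Q_r(y)\geq c_0\,b(r)^2\|y\|_S^2\qquad\text{whenever }\int_Sy\,d\theta=0 .
\end{equation}

\begin{proposition}\label{prop:spec}
The operator $-\G$ has discrete spectrum $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$. We have $\lambda_1\geq c$, and at most $C(1+\lambda)^C$ eigenvalues lie in $[0,\lambda]$.
\end{proposition}

\begin{proof}
If $u$ is supported in $\{r\geq2\}$ and $y=\sqrt A\,u$, then $\E(u,u)=\int(\|y'\|_S^2+q\|y\|_S^2+Q_r(y))\,dr$. This dominates the form of $-\partial_r^2+r-c\Delta_S$, where $\Delta_S$ is the operator of $(g_S,d\theta)$. That operator has a polynomially bounded counting function, and so does the Neumann problem on $K_3$. A partition of unity with $\chi_1^2+\chi_2^2=1$ gives $\E(u,u)\geq\sum_i\E(\chi_iu,\chi_iu)-C\B(u,u)$. Discreteness and the counting bound now follow from the min-max principle.

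Since $A\leq-A'$, integration by parts gives $\int_2^\infty v^2A\leq4\int_2^\infty v'^2A$ for bounded $v$ with $v(2)=0$. Apply this to $v=u(r,\theta)-u(2,\theta)$, and combine it with the trace and Poincar\'e inequalities on $K_2$. The result is $\B(u,u)\leq C\E(u,u)$ whenever $\int_{K_2}u\,dm=0$. Hence $\lambda_1\geq c$.
\end{proof}

\subsection{Eigenfunctions in the cusp}

Let $\lambda\geq\lambda_1$. Denote by $\rho_\lambda$ the least $r\geq6$ with $c_0b(r)^2\geq4\lambda$, and put $\eta_\lambda=\tau(\rho_\lambda)$. We have $\rho_\lambda\leq C\sqrt\lambda$. If $\rho_\lambda>6$, then $\rho_\lambda b(\rho_\lambda)=(4\lambda/c_0)\,\rho_\lambda/b(\rho_\lambda)$. So Proposition \ref{prop:prof}(b) gives
\begin{equation}\label{eq:absorb}
\lambda\eta_\lambda\geq cN\lambda^{0.9},\qquad A(\rho_\lambda)^{-1}\leq e^{\rho_\lambda b(\rho_\lambda)}\leq e^{C\lambda\eta_\lambda/N}.
\end{equation}
In particular, factors $C\lambda^C$ and $e^{C\lambda^{3/4}}$ can be absorbed into $e^{C\lambda\eta_\lambda/N}$.

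Since $\int_r^\infty A\leq A(r)/b(r)$, the Volterra equation
\[
w(r)=1-\lambda\int_r^\infty\frac1{A(s)}\int_s^\infty A w
\]
has a bounded solution $w_\lambda$ on $[1,\infty)$. It satisfies $w''-bw'+\lambda w=0$ and $w(\infty)=1$. As $q$ is bounded below, the equation is in the limit point case at infinity. So every solution in $L^2(A\,dr)$ is a multiple of $w_\lambda$.

\begin{proposition}\label{prop:rad}
For $r\geq\rho_\lambda$ we have $0<w_\lambda(r)\leq1$ and
\begin{equation}\label{eq:w}
\bigl|\log w_\lambda(r)+\lambda\tau(r)\bigr|\leq\min\Bigl\{\frac{\lambda\tau(r)}N,\ \frac{\lambda+\lambda^2}{r^2}\Bigr\}.
\end{equation}
The function $w_\lambda'^2+\lambda w_\lambda^2$ is nondecreasing on $[1,\infty)$, and $|w_\lambda(r)|\leq\sqrt2\,w_\lambda(\rho_\lambda)$ for $1\leq r\leq\rho_\lambda$.
\end{proposition}

\begin{proof}
The function $z=w_\lambda'/w_\lambda$ satisfies $z'=bz-z^2-\lambda$. By the Volterra equation, $0<z<2\lambda/b$ for large $r$. At a point $r\geq\rho_\lambda$ where $z=0$ we would have $z'<0$, and at one where $z=2\lambda/b$ we would have $z'\geq0>(2\lambda/b)'$. So the inequalities $0<z<2\lambda/b$ persist down to $\rho_\lambda$. Next,
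\[
-\log w_\lambda(r)=\int_r^\infty\frac{\lambda+z^2+z'}b=\lambda\tau(r)+\int_r^\infty\frac{z^2}b+\int_r^\infty\frac{zb'}{b^2}-\frac{z(r)}{b(r)} .
\]
Since $b/r$ increases, the last three terms are at most $2\lambda^2r/b^3$, $\lambda/b^2$ and $2\lambda/b^2$ in absolute value. Now \eqref{eq:w} follows from $4\lambda\leq b^2$ and Proposition \ref{prop:prof}.

Finally, as in Sonin's classical argument, $(w_\lambda'^2+\lambda w_\lambda^2)'=2bw_\lambda'^2\geq0$. Together with $z(\rho_\lambda)^2\leq\lambda$, this gives the last bound.
\end{proof}

\begin{proposition}\label{prop:cusp}
Let $\lambda\geq\lambda_1$ and $\kappa=c_0/4$.
\begin{itemize}
\item[\textbf{(a)}] If $\G u=-\lambda u$ in $\{r>1\}$ and $u$ is square-integrable on $\{r\geq2\}$, then
\[
\int_{\{r\geq2\}}u^2\,dm+\sup_{r\geq2}A(r)\|u(r)\|_S^2\leq C\lambda^2\bigl(\|u(2)\|_S^2+\|\partial_ru(2)\|_S^2\bigr).
\]
\item[\textbf{(b)}] Let $\omega$ be an $L^2$-normalized eigenfunction with eigenvalue $\lambda$. Then $c\lambda^{-C}\leq\sup_{K_3}|\omega|\leq C\lambda^C$. The function $\omega$ extends continuously to $E$, and $\bar\omega=\omega(a)w_\lambda$. For $r\geq2$,
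\begin{equation}\label{eq:nonrad}
|\omega(a)|\,w_\lambda(\rho_\lambda)\leq e^{C\lambda\eta_\lambda/N},\qquad |\omega(r,\theta)-\bar\omega(r)|\leq e^{C\lambda\eta_\lambda/N}A(r)^\kappa .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{(a)} We use an energy function of the Rellich--Kato type (cf.\ \cite{Ka1}). The function $y=\sqrt A\,u$ solves $y''=(q-\lambda-L_r)y$. Hence
\[
\tfrac12(\|y\|_S^2)''=\|y'\|_S^2+(q-\lambda)\|y\|_S^2+Q_r(y).
\]
So $\|y\|_S^2$ is integrable and eventually convex, and it tends to zero together with its derivative. Integrating, we get
\begin{equation}\label{eq:en}
\int_2^\infty\bigl(\|y'\|_S^2+q\|y\|_S^2+Q_r(y)\bigr)=\lambda\int_2^\infty\|y\|_S^2-\langle y(2),y'(2)\rangle_S<\infty .
\end{equation}
Thus $F=\|y'\|_S^2+(\lambda-q)\|y\|_S^2-Q_r(y)$ is integrable. Moreover $F'=-q'\|y\|_S^2-(\partial_rQ_r)(y)\leq-\|y\|_S^2$. It follows that $F\to0$ and
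\[
\int_2^\infty\|y\|_S^2\leq F(2)\leq\|y'(2)\|_S^2+\lambda\|y(2)\|_S^2 .
\]
The supremum is at most $2\int_2^\infty\|y\|_S\|y'\|_S$, which is controlled by \eqref{eq:en}.

\textbf{(b)} Elliptic estimates give the upper bound on $K_3$. They also bound the Cauchy data at $r=2$ by $C\lambda^C\sup_{K_3}|\omega|$, so the lower bound follows from (a). Both $\bar\omega$ and $u=\omega-\bar\omega$ solve the equation in the cusp. Hence $\bar\omega$ is a multiple of $w_\lambda$, and (a) gives $|\bar\omega(\rho_\lambda)|\leq C\lambda^CA(\rho_\lambda)^{-1/2}$.

Let $n(r)=\sqrt A\,\|u\|_S$. Then $n\leq C\lambda^C$ and $n\to0$. By \eqref{eq:poinc}, we have $n''\geq(q+\frac34c_0b^2)n$ at all points $r\geq\rho_\lambda$ where $n>0$. The function $A^{1/2+\kappa}$ satisfies the reverse inequality. By the maximum principle, $n(r)\leq n(\rho_\lambda)\bigl(A(r)/A(\rho_\lambda)\bigr)^{1/2+\kappa}$ for $r\geq\rho_\lambda$. Consequently
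\[
\|u(r)\|_S\leq C\lambda^CA(\rho_\lambda)^{-1}A(r)^\kappa\qquad\text{for all }r\geq2 .
\]
For $r\geq3$ consider the slab $|r'-r|\leq cf(r)$, on which $A$ and $f$ vary by bounded factors. After dividing $r'-r$ by $f(r)$, the equation for $u$ is uniformly elliptic and in divergence form on a fixed cylinder, with a potential of size at most $C\lambda$. Local boundedness of solutions turns the $L^2$ bound into a pointwise bound, at the cost of a factor $C\lambda^C$. For $2\leq r\leq3$ we use the bound on $K_3$. This proves continuity at $a$ and, by \eqref{eq:absorb}, the estimates \eqref{eq:nonrad}.
\end{proof}

\section{Coupling all eigenfunctions to the cusp}\label{sec:couple}

So far nothing prevents $\omega(a)$ from vanishing. In this section we choose the perturbation $\xi$ so that every eigenfunction has a radial part which is not too small. Throughout, $\Lambda\geq2$ and $k\geq k_0$, and the constants are independent of $\Lambda$ and $k$.

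\subsection{A lower bound for the first variation}

Let a dot denote the derivative with respect to $\xi$ in a direction $\zeta$, and put
\[
\V_\lambda(u,v)[\zeta]=\dot\E(u,v)-\lambda\dot\B(u,v).
\]
This is a linear functional on $H^k$, whose norm we denote by $\|\V_\lambda(u,v)\|_{-k}$.

Let $C_1\geq1$ be a constant, to be fixed in the next proof, and let $0<\gamma\leq e^{-\sqrt\Lambda}$. We call a function $v$ in the domain of $\G$ \emph{$\gamma$-visible} if
\[
\|v\|_{L^2(m)}\leq\gamma^{-1},\qquad\sup_{K_3}|v|\geq\gamma,\qquad(\G+\lambda)v=\alpha\omega\ \text{ a.e.\ on }K_5,
\]
where $|\alpha|\leq\gamma^{C_1}$ and $\omega$ is a normalized eigenfunction with eigenvalue $\lambda\in(0,4\Lambda]$.

\begin{proposition}\label{prop:var}
If $u$ and $v$ are $\gamma$-visible and $\lambda_1\leq\lambda'\leq4\Lambda$, then $\|\V_{\lambda'}(u,v)\|_{-k}\geq\gamma^{Ck}$.
\end{proposition}

\begin{proof}
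Quantities such as $C$, $\Lambda^C$ and $e^{C\sqrt\Lambda}$ are at most $\gamma^{-C}$. By elliptic estimates, $u$ and $v$ are bounded by $\gamma^{-C}$ on $K_4$, and in $\mathrm C^2$ on the support of $\chi$. The function
\[
F(x,s)=\Bigl(v(x)-\frac{\alpha s}{2\sqrt\lambda}\,\omega(x)\Bigr)e^{s\sqrt\lambda}
\]
solves $(\G+\partial_s^2)F=0$ in $K_4\times(-2,2)$. Suppose that $|v|\leq\gamma^{C_1}$ on a set $Z$ filling one third of $D$. Then \eqref{eq:LM}, applied to $Z\times[-1,1]\subset K_3\times[-1,1]$, gives $\gamma\leq\gamma^{\vartheta C_1-C}$. We fix $C_1$ so large that this is false. The same argument applies to $u$. Hence $|uv|\geq\gamma^{2C_1}$ on at least one third of $D$.

In coordinates, $\V_{\lambda'}(u,v)[\zeta]=\int h\cdot\zeta\,dx$ for a function or matrix field $h$ with $\|h\|_1\leq\gamma^{-C}$. We claim that $|h|\geq c\lambda'|uv|$ on $D$. For a time change this is clear, because $\dot\E=0$. For a change of metric, $|h|$ is comparable on $D$ to the norm of the tensor
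\[
\tfrac12(du\otimes dv+dv\otimes du)-\tfrac12\bigl(\langle du,dv\rangle-\lambda'uv\bigr)g .
\]
Its trace-free part has norm at least $|du||dv|/\sqrt2$, and its trace is $(1-\frac d2)\langle du,dv\rangle+\frac d2\lambda'uv$. This proves the claim.

Therefore $\|h\|_0\geq\gamma^C$, and the interpolation inequality $\|h\|_0^{k+1}\leq\|h\|_{-k}\|h\|_1^k$ completes the proof.
\end{proof}

\subsection{Spectral gaps and radial parts}

Let $\Sigma$ denote the shell $\{5\leq r\leq6\}$.

\begin{proposition}\label{prop:step}
There is a constant $C_2\geq1$ with the following property. Let $\|\xi\|_{k_0}\leq2\eps_0$ and $0<\delta\leq\eps_0e^{-\sqrt\Lambda}$, and put $\delta'=\delta^{C_2k^2}$. Then there exists $\xi'$ with $\|\xi'-\xi\|_k\leq\delta$ such that, for every perturbation $\xi''$ with $\|\xi''-\xi'\|_k\leq\delta'$, each eigenvalue in $(0,\Lambda]$ is simple and its normalized eigenfunction satisfies $\|\bar\omega\|_{L^2(\Sigma)}\geq\delta'$.
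\end{proposition}

\begin{proof}
Let $J\leq C\Lambda^C$ be the largest index with $\lambda_J(\xi)\leq2\Lambda$. For all admissible perturbations we have $\lambda_J\leq3\Lambda$ and $\lambda_{J+1}>\Lambda$, so we may assume that $J\geq1$. By Proposition \ref{prop:cusp}(b), normalized eigenfunctions with eigenvalue in $(0,4\Lambda]$ are $\gamma$-visible for every $\gamma\leq\delta^C$.

\smallskip
\emph{Step 1: opening the gaps.} Let $S_i=\lambda_0+\dots+\lambda_i$ and $P=48\Lambda J^2/\delta^2$. Consider
\[
\Psi(\zeta)=\sum_{i=1}^JS_i(\xi+\zeta)+P\|\zeta\|_k^2,\qquad\|\zeta\|_k\leq\delta/2 .
\]
The map $\zeta\mapsto\chi\zeta$ is compact from $H^k$ to $\mathrm C^0$, so $\Psi$ attains its minimum at some $\zeta_*$. Since $\Psi(0)\leq3\Lambda J^2$, we have $\|\zeta_*\|_k\leq\delta/4$. From now on $\lambda_j$ and $\omega_j$ refer to $\xi_*=\xi+\zeta_*$.

By Ky Fan's principle, $S_i$ is the minimum, over subspaces $W$ of dimension $i+1$, of the trace of $\E|_W$ relative to $\B|_W$. Fix $1\leq j\leq J$ and a unit vector $\zeta\in H^k$. At the perturbation $\xi_*+s\zeta$ use the trial spaces $\operatorname{span}(\omega_0,\dots,\omega_i)$ for $i\neq j$, and
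\[
\operatorname{span}(\omega_0,\dots,\omega_{j-1},\ \omega_j\cos t+\omega_{j+1}\sin t)
\]
for $i=j$. This gives a smooth function $\Phi(s,t)\geq\Psi(\zeta_*+s\zeta)$ with $\Phi(0,0)=\Psi(\zeta_*)$. So $\Phi$ has a local minimum at the origin. For $s=0$ the bases displayed diagonalize both forms, and at the origin we find
\[
\Phi_{ss}\leq\delta^{-C},\qquad\Phi_{st}=2\V_{\lambda_j}(\omega_j,\omega_{j+1})[\zeta],\qquad\Phi_{tt}=2(\lambda_{j+1}-\lambda_j).
\]
As the Hessian is positive semidefinite, $\lambda_{j+1}-\lambda_j\geq\delta^C\|\V_{\lambda_j}(\omega_j,\omega_{j+1})\|_{-k}^2$. If the gap is at most $1$, then Proposition \ref{prop:var} applies. In all cases
\[
\lambda_{j+1}-\lambda_j\geq\gamma:=\delta^{C_3k}\qquad(0\leq j\leq J),
\]
where we are free to enlarge the constant $C_3$.

\smallskip
\emph{Step 2: each radial part can be moved.} Fix $1\leq j\leq J$ and write $\lambda=\lambda_j$, $\omega=\omega_j$. On the form domain, let $\mathcal R(\zeta)$ be the operator defined by $(\E+\B)(\mathcal R(\zeta)u,\cdot)=\B(u,\cdot)$ at the perturbation $\xi_*+\zeta$. It is bounded and holomorphic for small complex $\zeta\in L^\infty$. At $\zeta=0$ it is self-adjoint, and its simple eigenvalue $(1+\lambda)^{-1}$ is isolated by at least $c\gamma/\Lambda^2$. Riesz projections and Cauchy's estimates \cite[Chapter VII]{Ka2} then show that, for $\|\zeta\|_k\leq\gamma^C$, the $j$-th eigenvalue stays simple. They also show that the first two derivatives of its normalized eigenfunction $\omega_j(\zeta)$ are bounded by $\gamma^{-C}$.

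Let $w=w_\lambda/\|w_\lambda\|_{L^2(\Sigma)}$ and
\[
\alpha_j(\zeta)=\int_\Sigma w\,\omega_j(\zeta)\,dm,\qquad\text{so that}\qquad|\alpha_j(\zeta)|\leq\|\bar\omega_j(\zeta)\|_{L^2(\Sigma)} .
\]
We claim that
\begin{equation}\label{eq:nondeg}
|\alpha_j(0)|+\|D\alpha_j(0)\|_{-k}\geq\beta:=\gamma^{Ck}.
\end{equation}
We may assume that $\alpha=\alpha_j(0)$ satisfies $|\alpha|\leq\gamma^{C_1}$. Let $v\perp\omega$ solve $-(\G+\lambda)v=w\mathbf 1_\Sigma-\alpha\omega$. Then $\|v\|_{L^2(m)}\leq\gamma^{-1}$. Green's identity on $\{r\geq2\}$ gives
\[
A(2)\,(\bar v'w-\bar vw')(2)=1-\alpha\int_{\{r\geq2\}}\omega w\,dm .
\]
There is no term at infinity, because $A(\bar v'w-\bar vw')$ is integrable.

By interior estimates on $\Sigma$ and the monotonicity in Proposition \ref{prop:rad}, the Cauchy data of $w$ at $r=2$ are at most $\delta^{-C}$. By Proposition \ref{prop:cusp}(a), so is the $L^2$ norm of $w$ on $\{r\geq2\}$. If $C_3$ is large, it follows that $|\bar v(2)|+|\bar v'(2)|\geq\delta^C$, and interior estimates give $\sup_{K_3}|v|\geq\gamma$. Thus $v$ is $\gamma$-visible.

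Now differentiate the equation for $\omega_j(\zeta)$ and its normalization, and test with $v$. This yields
\[
D\alpha_j(0)[\zeta]=(\E-\lambda\B)(v,\dot\omega)+\alpha\B(\omega,\dot\omega)=-\V_\lambda(\omega,v)[\zeta]-\tfrac\alpha2\,\dot\B(\omega,\omega).
\]
Hence $\|D\alpha_j(0)\|_{-k}+C|\alpha|\geq\|\V_\lambda(\omega,v)\|_{-k}$, and Proposition \ref{prop:var} proves \eqref{eq:nondeg}.

\smallskip
\emph{Step 3: moving all of them at once.} Choose unit vectors $\zeta_j$ at which the functionals $D\alpha_j(0)$ attain their norms. For $0<s\leq1$ let $\zeta=\frac sJ\sum_{i=1}^Jx_i\zeta_i$, where the $x_i$ are independent and uniform on $[-1,1]$. The affine functions $l_j(x)=\alpha_j(0)+D\alpha_j(0)[\zeta]$ satisfy $|l_j(0)|+|\partial_jl_j|\geq s\beta/J$.

Put $\mu=s\beta/(4J^2)$. If $|\partial_il_j|\geq\mu$ for some $i$, then the event $|l_j|\leq\mu/(2J)$ has probability at most $1/(2J)$. Otherwise $|l_j|\geq s\beta/J-(J+1)\mu>\mu$ everywhere. So there is a choice of $x$ for which $|l_j(x)|\geq s\beta/(8J^3)$ for all $j\leq J$.

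Take $s=\beta\gamma^C$ with $C$ large. By the bounds on the derivatives in Step 2, we have $|\alpha_j|\geq s\beta/(16J^3)$ for all $j\leq J$ on the ball of radius $s^2$ around this $\zeta$. Since $s\geq\delta^{Ck^2}$, the perturbation $\xi'=\xi_*+\zeta$ has the required properties.
\end{proof}

\begin{corollary}\label{cor:couple}
For each $N$ there is a smooth admissible $\xi$ for which all the eigenvalues are simple and
\begin{equation}\label{eq:couple}
\|\bar\omega_j\|_{L^2(\Sigma)}\geq\exp\bigl(-C\lambda_j^{3/4}\bigr)\qquad(j\geq1),
\end{equation}
with $C$ independent of $N$.
\end{corollary}

\begin{proof}
Let $\Lambda_n=\exp((5/4)^n)$ and $k_n=k_0+n$. Define
\[
\delta_0=\eps_0e^{-\sqrt{\Lambda_0}},\qquad\delta_n'=\delta_n^{C_2k_n^2},\qquad\delta_{n+1}=\tfrac12\delta_n'e^{-\sqrt{\Lambda_{n+1}}}.
\]
Start from $\xi_0=0$, and obtain $\xi_{n+1}$ from $\xi_n$ by Proposition \ref{prop:step} with parameters $\Lambda_n,k_n,\delta_n$. Each $\xi_n$ has $H^{k_0}$ norm at most $2\eps_0$. By density, and after moving $\xi_{n+1}$ by at most $\delta_n'/2$ in $H^{k_n}$, we may take it to lie in every Sobolev space, still with $\|\xi_{n+1}-\xi_n\|_{k_n}\leq\delta_n$. The conclusion of the proposition then holds within distance $\delta_n'/2$ of $\xi_{n+1}$.

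The sequence converges in every $H^k$ to a smooth admissible $\xi$, and $\|\xi-\xi_{n+1}\|_{k_n}\leq2\delta_{n+1}\leq\delta_n'/2$. So for this $\xi$ the spectrum is simple, and $\|\bar\omega_j\|_{L^2(\Sigma)}\geq\delta_n'$ whenever $0<\lambda_j\leq\Lambda_n$. By induction,
\[
\log(1/\delta_n')\leq(Ck_n^2)^{n+1}\sqrt{\Lambda_n}\leq C\Lambda_n^{3/5}=C\Lambda_{n-1}^{3/4}.
\]
Taking the least $n$ with $\lambda_j\leq\Lambda_n$, and using $\lambda_j\geq c$ if $n=0$, gives \eqref{eq:couple}.
\end{proof}

\section{Existence results for convolutions on compact manifolds}\label{sec:exist}

From now on $\xi$ is given by Corollary \ref{cor:couple} and $N$ is large. We write $\rho_j=\rho_{\lambda_j}$ and $\eta_j=\eta_{\lambda_j}$. We redefine $r(x)=2$ for $x\in K_2$, and put $\tau(x)=\tau(r(x))$ for $x\in E^*$.

\subsection{The size of the eigenfunctions and the Feller property}

\begin{proposition}\label{prop:size}
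For $j\geq1$ we have $e^{0.99\lambda_j\eta_j}\leq|\omega_j(a)|\leq e^{1.01\lambda_j\eta_j}$. The functions $\varphi_j=\omega_j/\omega_j(a)$ satisfy
\begin{align}
|\varphi_j(x)|&\leq3\exp\bigl(-0.99\,\lambda_j\min\{\tau(x),\eta_j\}\bigr)&&(x\in E^*),\label{eq:up}\\
|\varphi_j(x)-e^{-\lambda_j\tau(x)}|&\leq C\lambda_j^2\,r(x)^{-2}&&(r(x)\geq\rho_j).\label{eq:low}
\end{align}
\end{proposition}

\begin{proof}
Proposition \ref{prop:rad} gives $\|\bar\omega_j\|_{L^2(\Sigma)}\leq C|\omega_j(a)|w_{\lambda_j}(\rho_j)$. Combining this with \eqref{eq:couple}, \eqref{eq:nonrad}, \eqref{eq:w} and \eqref{eq:absorb}, we obtain
\[
\bigl|\log|\omega_j(a)|-\lambda_j\eta_j\bigr|\leq C\lambda_j\eta_j/N .
\]
This gives the first assertion for large $N$. By Proposition \ref{prop:cusp}(b), it also gives $|\varphi_j|\leq e^{-0.99\lambda_j\eta_j}$ on $K_2$, and $|\varphi_j-w_{\lambda_j}|\leq e^{-0.99\lambda_j\eta_j}A^\kappa$ outside $K_2$. Now \eqref{eq:up} and \eqref{eq:low} follow from Proposition \ref{prop:rad} and the bound $A^\kappa\leq Cr^{-2}$.
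\end{proof}

\begin{corollary}\label{cor:feller}
We have $\sum_je^{-\lambda_jt}\|\omega_j\|_\infty^2<\infty$ for $t>0$. The heat kernel $p_t(x,y)$ of $\G$ extends continuously to $E\times E$ and defines a conservative strong Feller semigroup $\{T_t\}$ on $E$.
\end{corollary}

\begin{proof}
Since $\eta_j\to0$, we have $\|\omega_j\|_\infty\leq e^{o(\lambda_j)}$, and the series converges by Proposition \ref{prop:spec}. So $p_t$ is continuous on $E\times E$, and it is a Markov transition density by continuity.

Let $f$ be smooth, constant near $a$ and satisfy the Neumann condition. Then $\|T_tf-f\|_\infty\leq t\|\G f\|_\infty$. Such functions are dense in $\mathrm C(E)$, so the semigroup is strongly continuous.
\end{proof}

The corresponding process has continuous paths. When started from $a$ it enters $E^*$ at once and never returns.

\subsection{Positivity of the product formula and the existence theorem}

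\begin{proposition}\label{prop:heat}
Let $R\geq N$, $r_1=e^{e^R}$ and $t=\tau(r_1)$. If $r(y),r(z)\leq r_1$, then $p_t(y,z)\geq e^{-CR^3}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:prof}, we have $\tau(R)\leq1.01t$ and $R^{-1}\leq t\leq2R$. Let $H_\varrho$ be the hitting time of $K_\varrho$. Until time $H_2$ the radial coordinate satisfies $dr=\sqrt2\,dW-b(r)\,dt$, where $W$ is a standard Brownian motion.

Since $\G\tau=1+b'/b^2\geq1$, Dynkin's formula gives $\mathbb E_yH_R\leq\tau(R)-t\leq0.01t$. Hence $\mathbb P_y(H_R\leq t/6)\geq\frac12$. The radial drift is negative, so from any point of $K_R$ the process reaches $K_2$ within time $t/6$ with probability at least $\mathbb P(\sqrt2\,W_{t/6}\leq-R)\geq e^{-CR^3}$. Thus $\mathbb P_y(H_2\leq t/3)\geq e^{-CR^3}$, and the same holds for $z$.

For $y',z'\in K_2$, a chain of Harnack inequalities in $K_3$ gives
\[
p_s(y',z')\geq e^{-C(s+1/s)}p_{s/2}(y',y')\geq e^{-C(s+1/s)}/m(E).
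\]
Apply the strong Markov property at $H_2$, first from $y$ and then, by symmetry of the kernel, from $z$. This gives
\[
p_t(y,z)\geq\mathbb P_y(H_2\leq t/3)\;\mathbb P_z(H_2\leq t/3)\inf_{y',z'\in K_2,\ t/3\leq s\leq t}p_s(y',z')\geq e^{-CR^3}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:pos}
If $N$ is large enough, then for all $x,y,z\in E^*$ the series
\[
\Pi(x,y,z)=\sum_{j\geq0}\omega_j(a)^2\varphi_j(x)\varphi_j(y)\varphi_j(z)=\sum_{j\geq0}\varphi_j(x)\,\omega_j(y)\,\omega_j(z)
\]
converges absolutely and its sum is strictly positive.
\end{proposition}

\begin{proof}
By symmetry we may assume that $r(x)\geq r(y)$ and $r(x)\geq r(z)$. Put $t=\tau(x)$, and call an index $j\geq1$ \emph{high} if $\eta_j\leq1.1t$. All but finitely many indices are high. For a high index, Proposition \ref{prop:size} and \eqref{eq:absorb} bound the $j$-th term by
\begin{equation}\label{eq:high}
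27\exp\Bigl(\bigl(2.02-\tfrac{2.97}{1.1}\bigr)\lambda_j\eta_j\Bigr)\leq27e^{-\lambda_j\eta_j/2}\leq27\exp(-cN\lambda_j^{0.9}).
\end{equation}
This proves absolute convergence. The same bound holds for the $j$-th term of $p_t(y,z)=\sum_je^{-\lambda_jt}\omega_j(y)\omega_j(z)$.

\emph{Case 1: $r(x)\leq e^{e^N}$.} By Proposition \ref{prop:prof}(c), we have $\eta_j\leq\tau(1)\leq1.01t$, so every $j\geq1$ is high. By Proposition \ref{prop:spec}, the sum of the bounds \eqref{eq:high} tends to zero as $N\to\infty$. The term $j=0$ equals $1/m(E)\geq c$. Hence $\Pi>0$.

\emph{Case 2: $r(x)=e^{e^R}$ with $R\geq N$.} We compare $\Pi(x,y,z)$ with $p_t(y,z)$.

If $\lambda_j>R^4$, then $b(\rho_j)\geq2R^2>b(R)$. So $\eta_j\leq\tau(R)\leq1.01t$ and $j$ is high. These indices contribute at most $C\exp(-R^{3.6})$ to either series.

If $0<\lambda_j\leq R^4$, then $\rho_j\leq CR^2\leq r(x)$, so \eqref{eq:low} applies. Moreover $\|\omega_j\|_\infty\leq3e^{2(N+1)\lambda_j}\leq e^{CR^5}$, and there are at most $CR^C$ such indices. The terms with $j=0$ coincide. Altogether,
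\[
|\Pi(x,y,z)-p_t(y,z)|\leq C\exp(-R^{3.6})+\exp(CR^5-2e^R).
\]
If $N$ is large, then for every $R\geq N$ this is less than the lower bound $e^{-CR^3}$ of Proposition \ref{prop:heat}.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $E$ be a compact connected smooth manifold of dimension $d\geq2$, with or without boundary. Let $(g_0,m_0)$ be a weighted metric on $E$ with operator $\G_0$. Let $a$ be an interior point and $U$ a neighbourhood of $a$. Then there exist
\begin{itemize}
\item[\textbf{(a)}] a smooth function $\psi:E\setminus\{a\}\to(0,\infty)$, equal to $1$ outside $U$, and
\item[\textbf{(b)}] a smooth complete metric $g$ of finite volume on $E\setminus\{a\}$, equal to $g_0$ outside $U$,
\end{itemize}
such that each of the operators $\G=\psi^{-1}\G_0$ and $\G=\Delta_g$, with its finite symmetrizing measure $m$, has the following properties.
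\begin{itemize}
\item[\textbf{(i)}] The (reflected) diffusion generated by $\G$ extends to a conservative strong Feller process on $E$.
\item[\textbf{(ii)}] The spectrum is discrete and simple. The eigenfunctions $\varphi_j$ are continuous on $E$ and can be normalized by $\varphi_j(a)=1$. There is a symmetric kernel $\Pi>0$ such that
\[
\varphi_j(x)\,\varphi_j(y)=\int_E\varphi_j(z)\,\Pi(x,y,z)\,m(dz)\qquad(x,y\neq a,\ j\geq0).
\]
\item[\textbf{(iii)}] The transition semigroup admits an FLTC with identity $\delta_a$ and trivializing family $\{\varphi_j\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Take the cusp family of Example \ref{ex:tc} for (a) and that of Example \ref{ex:bm} for (b). Perturb it as in Corollary \ref{cor:couple}, and fix a large $N$. Assertion (i) is Corollary \ref{cor:feller}.

Let $x,y\in E^*$. By Proposition \ref{prop:size}, we have $\omega_j(a)^2\varphi_j(x)^2\varphi_j(y)^2\leq81e^{-\lambda_j\eta_j}$ for all large $j$. So the series for $\Pi(x,y,\cdot)$ also converges in $L^2(m)$, and orthogonality gives the formula in (ii). By Proposition \ref{prop:pos} and the case $j=0$ of that formula, $\nu_{x,y}=\Pi(x,y,\cdot)\,m$ is a probability measure.

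Put $\nu_{a,y}=\nu_{y,a}=\delta_y$. Then \eqref{eq:prod} holds on $E\times E$, and Proposition \ref{prop:crit} gives (iii).
\end{proof}

\subsection{Common maximizers, Markov operators and ultrahyperbolic equations}

The convolution just constructed settles, for these operators, three related problems. They are the common maximizer property of \cite[Section 3]{SGY1}, the Markov sequence problem of \cite{BH}, and the well-posedness of the ultrahyperbolic problem of \cite[Section 5]{SGY1}. We say that $u\in\mathrm C(E\times E)$ is a \emph{weak solution} of $\G_xu=\G_yu$ if, for every $t>0$, applying $T_t$ in the variable $x$ or in the variable $y$ gives the same function.

\begin{corollary}
Let $\G$ be either of the operators in Theorem \ref{thm:main}.
\begin{itemize}
\item[\textbf{(a)}] We have $|\varphi_j(x)|<1=\varphi_j(a)$ for all $j\geq1$ and $x\neq a$.
\item[\textbf{(b)}] There is a Markov operator $P$ on $L^2(m)$ with $P\varphi_j=c_j\varphi_j$ for all $j$ if and only if $c_j=\mu(\varphi_j)$ for some $\mu\in\mathcal P(E)$.
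\item[\textbf{(c)}] For each real $f\in\mathrm C(E)$ the problem $\G_xu=\G_yu$, $u(\cdot,a)=f$ has exactly one weak solution. It satisfies $\min f\leq u\leq\max f$.
\end{itemize}
\end{corollary}

\begin{proof}
\textbf{(a)} The identity $\varphi_j(x)^2=\nu_{x,x}(\varphi_j)$ gives $\|\varphi_j\|_\infty=1$. For $x\neq a$ the measure $\nu_{x,x}$ has full support, and $\varphi_j$ is not constant. So $\varphi_j(x)^2<1$.

\textbf{(b)} Given $\mu$, take $Pf(x)=(\mu\diamond\delta_x)(f)$. Conversely, given $P$, the probability measures $\mu_t=(Pp_t(a,\cdot))\,m$ satisfy $\mu_t(\varphi_j)=c_je^{-\lambda_jt}$. Any weak limit point as $t\downarrow0$ serves as $\mu$.

\textbf{(c)} The function $u(x,y)=\nu_{x,y}(f)$ is a weak solution when $f=\varphi_j$, hence for all $f$ by density. It obeys the stated bounds. Since the spectrum is simple, any weak solution has an expansion $\sum_ju_j\omega_j(x)\omega_j(y)$ in $L^2(m\otimes m)$. After applying $T_t$ in $x$ the series converges uniformly. Setting $y=a$ then gives $u_j\omega_j(a)=\int f\omega_j\,dm$, which proves uniqueness.
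\end{proof}

The singular point in Theorem \ref{thm:main}(b) cannot be dispensed with. By \cite[Theorem 6.9]{SGY1}, no smooth metric with simple spectrum on a closed manifold admits an FLTC. The extension of that result to noncompact manifolds was raised at the end of \cite{SGY1}. Theorem \ref{thm:main} shows that it fails for complete manifolds of finite volume once the entrance point at infinity is included in the state space.

The measures $\delta_x\diamond\delta_y$ have full support for $x,y\neq a$. Our convolutions therefore have the hypergroup property of \cite{BH}, but they do not satisfy the support axioms for hypergroups in \cite{BlH}. Finally, Theorem \ref{thm:main}(a) covers reflected Brownian motion in every smooth bounded domain of $\mathbb R^d$, $d\geq2$, but only after a time change. We do not know whether attaching a suitable horn to the domain can achieve the same effect with the clock unchanged.

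\end{document}
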